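\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A direct proof of the regularity of Lipschitz free boundaries]{A direct proof of the regularity of Lipschitz free boundaries for the one-phase $p(x)$-Laplacian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferrari and Lederman that Lipschitz free boundaries of viscosity solutions to the inhomogeneous one-phase problem for the $p(x)$-Laplacian are $C^{1,\alpha}$. A sliding argument shows that the solution has a positive derivative in the direction of the graph. Its partial hodograph transform is then a Lipschitz weak solution of a uniformly elliptic conormal problem, and the De Giorgi--Nash estimate applies. The proof uses no improvement of flatness, no boundary Harnack inequality and no earlier regularity theorem for free boundaries.
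\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

This paper concerns the one-phase free boundary problem
\begin{equation}\label{fb}
\left\{
\begin{array}{ll}
\Delta_{p(x)}u:=\dv(|\nabla u|^{p(x)-2}\nabla u)=f & \text{in }\Omega^+(u):=\{x\in\Omega: u(x)>0\},\\[4pt]
|\nabla u|=g & \text{on }F(u):=\partial\Omega^+(u)\cap\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $p,f,g$ are as in Subsection \ref{assump}. The variational theory of \eqref{fb} goes back to Alt and Caffarelli \cite{AC} for $p\equiv2$, $f\equiv0$, and was developed for variable exponents by Lederman and Wolanski \cite{LW}.

That Lipschitz free boundaries of viscosity solutions are $C^{1,\alpha}$ was proved by Caffarelli \cite{C} for the Laplacian and by Lewis and Nystr\"om \cite{LN} for the $p$-Laplacian, in both cases for homogeneous two-phase problems. De Silva \cite{D} treated linear one-phase problems with right hand side. She proved that flat free boundaries are $C^{1,\alpha}$, and reduced the Lipschitz case to the flat one by a blow-up and Caffarelli's theorem.

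Ferrari and Lederman carried out this program for \eqref{fb}. The flatness theorem is in \cite{FL1} and the Lipschitz case is in \cite{FL2}; see also the survey \cite{FJL}. The proof in \cite{FL2} establishes first order expansions of $p$-harmonic functions at points with a tangent ball, in order to show that blow-ups are solutions in the sense of \cite{LN}. It then classifies the blow-ups by the main theorem of \cite{LN}, which rests on boundary Harnack inequalities for $p$-harmonic functions, and concludes with \cite{FL1}.

Our purpose is to prove the two main theorems of \cite{FL2} without any of these steps. They read as follows (the definitions are in Section \ref{sec-prelim}).

\begin{thm}[Optimal regularity]\label{thm-lip}
If $u$ is a viscosity solution to \eqref{fb} in $B_1$, then
$$\|\nabla u\|_{L^\infty(B_{1/2})}\le C,$$
where $C$ depends only on $n$, $p_{\min}$, $p_{\max}$ and the $L^\infty(B_{3/4})$ norms of $\nabla p$, $f$, $g$ and $u$.
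\end{thm}

\begin{thm}[Lipschitz implies $C^{1,\alpha}$]\label{thm-main}
Let $u$ be a viscosity solution to \eqref{fb} in $B_1$. Suppose that $0\in F(u)$ and that $F(u)$ is a Lipschitz graph with constant $M$ in $B_\rho$, $0<\rho\le1$. Then $F(u)$ is $C^{1,\alpha}$ in $B_{\bar\rho}$ for some $\bar\rho>0$.

The exponent $\alpha\in(0,1)$ depends only on $n$, $p_{\min}$, $p_{\max}$, $\beta$, $\gamma_0$ and $\|g\|_{L^\infty(B_\rho)}$. The radius $\bar\rho$ and the $C^{1,\alpha}$ norm depend in addition on $\rho$, $M$, $\|\nabla p\|_{L^\infty(B_\rho)}$, $\|f\|_{L^\infty(B_\rho)}$, $[g]_{C^{0,\beta}(B_\rho)}$ and $\|u\|_{L^\infty(B_{3\rho/4})}$.
\end{thm}

The idea is to treat $F(u)$ as one treats a Lipschitz minimal graph, by applying De Giorgi's theorem to difference quotients. Suppose we know that $|\nabla u|\le L$ and $\partial_nu\ge c>0$ on the positive side of $F(u)$. Then the level sets of $u$ are graphs $x_n=w(x',u)$, the function $w$ is Lipschitz in a half ball, and $F(u)$ is the graph of its trace. In terms of $w$ the energy is uniformly convex, and $|\nabla u|=g$ is the natural boundary condition. To obtain the weak form of this condition, it suffices to check it at the points where the Lipschitz graph is differentiable. At those points the blow-up domain is a half space, so nothing needs to be classified.

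It remains to bound $\partial_nu$ from below. The obstacle is that a strong comparison principle for the $p$-Laplacian is not available at critical points. We avoid them by comparing a blow-up $v$ with $\lambda v(x+te_n)-c_0t$ for \emph{all} $t>0$ at once. At a contact point, minimality in $t$ forces the gradient to be nonzero (Proposition \ref{prop-mono}).

Several ingredients are borrowed. The barrier proof of Theorem \ref{thm-lip} is the usual one, as in \cite{D,FL2}. Proposition \ref{prop-mono} is a variant of the sliding method of \cite{BN,BCN}; gradient bounds of this kind for general positive $p$-harmonic functions in Lipschitz domains belong to the theory used in \cite{LN}. The hodograph transform is that of Kinderlehrer and Nirenberg \cite{KN}, who start from a $C^1$ free boundary. The analogy with minimal graphs is the theme of \cite{DJ}. Lemma \ref{lem-hodo} is a domain variation identity in the direction $e_n$. For the Laplacian, Domingo-Pasarin and Ros-Oton \cite{DR} recently derived the domain variation identity for weak solutions with Lipschitz free boundary, and combined it with a Weiss formula and an improvement of flatness. Our argument is specific to one phase and to Lipschitz graphs: it does not recover the two-phase theorems of \cite{C,LN} or the flatness theorem of \cite{FL1}.

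Section \ref{sec-prelim} contains the definitions and the interior estimates that we quote. In Section \ref{sec-lip} we obtain Theorem \ref{thm-lip}, nondegeneracy and the slope of flat blow-ups from one radial barrier. Section \ref{sec-mono} gives the lower bound for $\partial_nu$, and Section \ref{sec-reg} the proof of Theorem \ref{thm-main}. Appendix \ref{app} recalls a standard Liouville lemma.

\subsection{Assumptions}\label{assump}
The exponent $p$ is Lipschitz continuous, $f\in L^\infty(\Omega)$, $g\in C^{0,\beta}(\Omega)$ with $0<\beta<1$, and
$$1<p_{\min}\le p(x)\le p_{\max}<\infty,\qquad 0<\gamma_0\le g(x)\le\gamma_1<\infty .$$
The further hypotheses $p\in C^1(\Omega)$ and $f\in C(\Omega)$ made in \cite{FL2} will not be needed.

\section{Basic definitions, notation and preliminaries}\label{sec-prelim}

\noindent{\bf Notation.} We write $x=(x',x_n)$, $B_r'$ for the ball of radius $r$ in $\R^{n-1}$, and $B_r^+=B_r\cap\{x_n>0\}$. For $h:\R^{n-1}\to\R$ we set $\Omega_h=\{x_n>h(x')\}$. As in \cite{FL2}, $F(u)$ is a \emph{Lipschitz graph with constant $M$ in $B_\rho$} if, in suitable coordinates, $\Omega^+(u)\cap B_\rho=\Omega_\psi\cap B_\rho$ for an $M$-Lipschitz function $\psi$.

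\medskip

A \emph{weak solution} of $\Delta_{p(x)}u=f$ is a function $u\in W^{1,1}_{\rm loc}$ with $|\nabla u|^{p(x)}\in L^1_{\rm loc}$ that satisfies the equation in the sense of distributions.

\begin{defn}\label{def-visc}
A continuous function $u\ge0$ is a \emph{viscosity solution} to \eqref{fb} in $\Omega$ if:
\begin{enumerate}
\item[(i)] $u$ is a weak solution of $\Delta_{p(x)}u=f$ in $\Omega^+(u)$;
\item[(ii)] whenever $z\in F(u)$, $\varphi\in C^2(\Omega)$, $\varphi(z)=0$, $\nabla\varphi(z)\ne0$ and $\varphi^+\le u$ (resp.\ $\varphi^+\ge u$) near $z$, we have $|\nabla\varphi(z)|\le g(z)$ (resp.\ $|\nabla\varphi(z)|\ge g(z)$).
\end{enumerate}
\end{defn}

Every viscosity solution in the sense of \cite{FL2} has these properties. The class is preserved by the rescaling
$$u_{z,r}(x)=\frac{u(z+rx)}{r},$$
under which the data become $p(z+rx)$, $rf(z+rx)$ and $g(z+rx)$.

We quote three interior estimates.

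\begin{thm}[{\cite[Theorem 1.1]{Fa}}]\label{thm-fan}
Let $u$ be a weak solution of $\Delta_{p(x)}u=f$ in $B_1$, with $|u|,|f|,|\nabla p|\le K$. Then $\|u\|_{C^{1,\theta}(\overline{B_{1/2}})}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $n$, $p_{\min}$, $p_{\max}$ and $K$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{Wo}}]\label{thm-harnack}
Let $u\ge0$ be a bounded weak solution of $\Delta_{p(x)}u=f$ in $B_1$, with $|f|,|\nabla p|\le1$ and $\|u\|_{L^\infty(B_1)}^{\,\sup p-\inf p}\le2$. Then
$$\sup_{B_{1/5}}u\le C_H\Big(\inf_{B_{1/5}}u+1\Big),\qquad C_H=C_H(n,p_{\min},p_{\max}).$$
\end{thm}

If $p\equiv p_0$ and $f\equiv0$, we may apply this to large multiples of $u$, and the additive constant disappears. In particular, a nonnegative $p_0$-harmonic function in a domain is either positive or identically zero.

\begin{thm}[{De Giorgi--Nash, \cite[Theorems 8.19 and 8.22]{GT}}]\label{thm-dgn}
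Let $\cA$ be a measurable symmetric matrix field with $\mu^{-1}I\le\cA\le\mu I$, let $G$ be a bounded vector field, and let $U\in W^{1,2}\cap L^\infty$ solve $\dv(\cA\nabla U+G)=0$ in $B_R(y)$. Then
$$\osc_{B_s(y)}U\le C\Big(\frac sR\Big)^{\sigma}\big(\|U\|_{L^\infty}+R\|G\|_{L^\infty}\big),\qquad 0<s\le R,$$
where $\sigma\in(0,1)$ and $C$ depend only on $n$ and $\mu$. If $G=0$, $U\ge0$ and $U(y)=0$, then $U\equiv0$.
\end{thm}

We also use the weak comparison principle. Let $O$ be open and bounded, and $u_1,u_2\in C^1(O)\cap C(\overline O)$. If $\Delta_{p(x)}u_1\ge\Delta_{p(x)}u_2$ weakly in $O$ and $u_1\le u_2$ on $\partial O$, then $u_1\le u_2$ in $O$. This follows by testing with $(u_1-u_2-\eta)^+$, $\eta>0$.

Finally, for $q>1$ we set $W_q(P)=|P|^q/q$. Then $\nabla W_q(P)=|P|^{q-2}P$, and $D^2W_q(P)$ is positive definite for $P\ne0$.

\section{Lipschitz continuity and nondegeneracy}\label{sec-lip}

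The free boundary condition enters the paper only through the next lemma. Let
$$m=\frac{n}{p_{\min}-1},\qquad \Phi(t)=\frac{t^{-m}-1}{m},$$
so that $\Phi$ is decreasing, $\Phi(1)=0$ and $\Phi'(1)=-1$.

\begin{lem}\label{lem-barrier}
For every $b>0$ there is $\delta=\delta(b,n,p_{\min},p_{\max})\in(0,1]$ with the following property. Let $u$ be a viscosity solution to \eqref{fb} in $\Omega$ and $r=\dist(y,F(u))>0$. Assume that $\overline{B_{2r}(y)}\subset\Omega$ and that $r|f|,\,r|\nabla p|\le\delta$ in $B_{2r}(y)$.
\begin{itemize}
\item[(a)] If $u(y)>0$ and $g<b$ in $B_{2r}(y)$, then $\min_{\partial B_{tr}(y)}u\le b\,r\,\Phi(t)$ for $\frac15\le t<1$.
\item[(b)] If $u(y)=0$ and $g>b$ in $B_{2r}(y)$, then $\max_{\partial B_{tr}(y)}u\ge b\,r\,|\Phi(t)|$ for $1<t\le2$.
\end{itemize}
\end{lem}

\begin{proof}
By rescaling, assume $y=0$ and $r=1$, and pick $z\in F(u)\cap\partial B_1$. Let $\varphi$ be smooth in $\R^n$, positive in $B_1$, and equal to $b\,\Phi(|x|)$ for $|x|\ge\frac15$. Almost everywhere in $\frac15<|x|<2$,
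\begin{align*}
\Delta_{p(x)}\varphi&=|\nabla\varphi|^{p-1}\Big(\frac{(p-1)(m+1)-(n-1)}{|x|}-\Big\langle\nabla p,\frac x{|x|}\Big\rangle\log|\nabla\varphi|\Big)\\
&\ge|\nabla\varphi|^{p-1}\Big(\frac12-\delta\,\big|\log|\nabla\varphi|\big|\Big).
\end{align*}
There $|\nabla\varphi|=b|x|^{-m-1}$ lies between two positive constants. So for small $\delta$ we have $\Delta_{p(x)}\varphi\ge\delta$, and hence $\Delta_{p(x)}(-\varphi)\le f\le\Delta_{p(x)}\varphi$.

{\bf Case (a).} Here $u>0$ in $B_1$. If the conclusion fails for some $t$, comparison in $B_1\setminus\overline{B_t}$ gives $\varphi\le u$ in this annulus. Thus $\varphi^+\le u$ near $z$, and $b=|\nabla\varphi(z)|\le g(z)$, a contradiction.

{\bf Case (b).} Here $u=0$ in $\overline{B_1}$. If the conclusion fails for some $t$, comparison in $B_t\cap\{u>0\}$ gives $u\le-\varphi$ in this set. Thus $u\le(-\varphi)^+$ near $z$, and $b\ge g(z)$, a contradiction.
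\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-lip}]
We work in $B_{3/4}$, so we may take $\gamma_1=\|g\|_{L^\infty(B_{3/4})}$. Let $K\ge1$ bound $u$, $|f|$ and $|\nabla p|$ in that ball, and let $b=\gamma_1+1$. Fix $r_0\le\frac1{16}$ such that $Kr\le\delta(b)$ and $(K/r)^{2Kr}\le2$ for $0<r\le r_0$. Write $d(x)=\dist(x,F(u))$.

Let $x\in B_{5/8}$ with $u(x)>0$ and $d=d(x)\le r_0$. By the choice of $r_0$, Theorem \ref{thm-harnack} applies to $u_{x,d}$. Together with Lemma \ref{lem-barrier}(a), it gives
\begin{equation}\label{growth}
\frac{u(x)}{d}\le C_H\Big(\min_{\partial B_{1/5}}u_{x,d}+1\Big)\le C_H\big(b\,\Phi(\tfrac15)+1\big)=:C_0 .
\end{equation}

Now let $x\in B_{1/2}$ with $u(x)>0$. If $d=d(x)\le r_0/2$, then \eqref{growth} gives $u_{x,d}\le2C_0$ in $B_1$, and Theorem \ref{thm-fan} yields
\begin{equation}\label{def-L}
|\nabla u(x)|\le L=L(n,p_{\min},p_{\max},\gamma_1).
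\end{equation}
If $d(x)>r_0/2$, we apply Theorem \ref{thm-fan} to $u_{x,r_0/2}$. Since $u$ is continuous and vanishes outside $\Omega^+(u)$, the theorem follows.
\end{proof}

From now on $L$ is the constant in \eqref{def-L}, and $M$ is fixed. A constant is called \emph{universal} if it depends only on $n$, $p_{\min}$, $p_{\max}$, $\beta$, $\gamma_0$, $\gamma_1$ and $M$.

\begin{defn}\label{def-class}
For $\ep>0$, $\cS_\ep$ is the class of $L$-Lipschitz viscosity solutions $u$ to \eqref{fb} in $B_{1/\ep}$ such that
$$\|f\|_{L^\infty},\ \|\nabla p\|_{L^\infty},\ [g]_{C^{0,\beta}}\le\ep,\qquad \{u>0\}=\Omega_\psi\cap B_{1/\ep},$$
for some $M$-Lipschitz function $\psi$ with $\psi(0)=0$.

We denote by $\cL$ the set of all locally uniform limits $(v,h,p_0,g_0)$ of sequences $(u_k,\psi_k,p_k,g_k)$ with $u_k\in\cS_{\ep_k}$ and $\ep_k\to0$. We write $v\in\cL$ for short.
\end{defn}

If $u$ is as in Theorem \ref{thm-main} with $\rho=1$, then \eqref{def-L} holds in $B_{r_0/2}$. Hence
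\begin{equation}\label{zoom}
u_{0,r}\in\cS_\ep\quad\text{as soon as}\quad r\le\ep r_0/2,\quad Kr\le\ep,\quad r^\beta[g]_{C^{0,\beta}(B_1)}\le\ep .
\end{equation}
We record three properties of $\cL$.
\begin{itemize}
\item[(L1)] The limits $p_0$ and $g_0$ are constants. The function $v\ge0$ is $L$-Lipschitz, vanishes outside $\Omega_h$ and is $p_0$-harmonic in $\Omega_h$. Moreover $u_k\to v$ in $C^1_{\rm loc}(\Omega_h)$.
\item[(L2)] Let $u_k\in\cS_{\ep_k}$ with $\ep_k\to0$, and let $z_k\in F(u_k)$ and $r_k>0$ be bounded sequences. Then a subsequence of $(u_k)_{z_k,r_k}$ converges to an element of $\cL$. The same is true of $u_{z,r_k}$ if $u\in\cS_\ep$ and $z\in F(u)$ are fixed and $r_k\to0$.
\item[(L3)] $\cL$ is compact for locally uniform convergence. If $v\in\cL$, $z\in\partial\Omega_h$ and $r>0$, then $v_{z,r}\in\cL$.
\end{itemize}
Indeed, (L1) follows from Theorem \ref{thm-fan}. In (L2) the rescaled functions belong to classes $\cS_{\ep_k'}$ with $\ep_k'\to0$, and the Arzel\`a--Ascoli theorem applies. In (L3), compactness follows by a diagonal argument, and invariance from (L2) with $z_k=(z',\psi_k(z'))$ and $r_k=r$.

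Lemma \ref{lem-barrier} passes to the limit. Let $v\in\cL$ and $r=\dist(y,\partial\Omega_h)>0$. Apply the lemma to $u_k$ at $y$, with $b>g_0$ in (a) and $b<g_0$ in (b). Letting $k\to\infty$ and then $b\to g_0$, we get
\begin{align}
\min_{\partial B_{tr}(y)}v&\le g_0\,r\,\Phi(t)&&\text{if }y\in\Omega_h\text{ and }\tfrac15\le t<1,\label{lim-a}\\
\max_{\partial B_{tr}(y)}v&\ge g_0\,r\,|\Phi(t)|&&\text{if }y\notin\overline{\Omega_h}\text{ and }1<t\le2.\label{lim-b}
\end{align}

\begin{prop}\label{prop-nondeg}
There is a universal $c_0>0$ such that, for every $v\in\cL$:
\begin{itemize}
\item[(a)] $v(z+te_n)\ge c_0t$ for all $z\in\partial\Omega_h$ and $t>0$;
\item[(b)] if $h$ is linear, then $v(x)=g_0\langle x,\nu\rangle^+$, where $\nu$ is the inner unit normal of $\Omega_h$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{lim-b} with $y=-e_n$, we have $v\not\equiv0$. Since $\Omega_h$ is connected, $v>0$ in $\Omega_h$. By compactness $c_0:=\min_{v\in\cL}v(e_n)$ is positive, and $v(z+te_n)=t\,v_{z,t}(e_n)\ge c_0t$ by (L3).

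(b) By Lemma \ref{lem-liouville}, $v=a\langle x,\nu\rangle^+$ for some $a\ge0$. Taking $y=\nu$ in \eqref{lim-a} and $y=-\nu$ in \eqref{lim-b}, we find
$$a(1-t)\le g_0\Phi(t)\quad(\tfrac15\le t<1),\qquad a(t-1)\ge g_0|\Phi(t)|\quad(1<t\le2).$$
Dividing by $|t-1|$ and letting $t\to1$ gives $a=g_0$.
\end{proof}

\section{Strict monotonicity}\label{sec-mono}

In this section we upgrade the growth estimate of Proposition \ref{prop-nondeg}(a) to a pointwise bound for the derivative, with the same constant.

\begin{prop}\label{prop-mono}
Every $v\in\cL$ satisfies $\partial_nv\ge c_0$ in $\Omega_h$.
\end{prop}

\begin{proof}
Since $\cL$ is compact and $v(e_n)\ge c_0$, we can define
$$\lambda=\max\Big\{\frac{v(se_n)+c_0(1-s)}{v(e_n)}\ :\ v\in\cL,\ 0\le s\le1\Big\}.$$
The choice $s=1$ shows that $\lambda\ge1$. We claim that for every $v\in\cL$
\begin{equation}\label{slide}
\Psi(x,t):=\lambda v(x+te_n)-v(x)-c_0t\ge0\qquad\text{for }x\in\overline{\Omega_h},\ t>0 .
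\end{equation}
To see this, write $x=z+\ell e_n$ with $z\in\partial\Omega_h$ and $\ell\ge0$, and apply the definition of $\lambda$ to $v_{z,\ell+t}$ with $s=\ell/(\ell+t)$. If $\lambda=1$, the proposition follows from \eqref{slide}.

Suppose that $\lambda>1$, and let $(v,s)$ attain the maximum. Then $\tau:=1-s>0$, and the closed set
$$Z=\{x\in\overline{\Omega_h}:\Psi(x,\tau)=0\}$$
contains $se_n$. On $\partial\Omega_h$ we have $\Psi(\cdot,\tau)\ge(\lambda-1)c_0\tau>0$ by Proposition \ref{prop-nondeg}(a). Hence $Z\subset\Omega_h$.

Let $x_0\in Z$. Then $(x_0,\tau)$ is an interior minimum of the $C^1$ function $\Psi$, in both variables. Differentiating in $x$ and in $t$, we obtain
$$\nabla v(x_0)=\lambda\nabla v(x_0+\tau e_n),\qquad\lambda\,\partial_nv(x_0+\tau e_n)=c_0 .$$
So the $p_0$-harmonic functions $v_1=v+c_0\tau$ and $v_2=\lambda v(\cdot+\tau e_n)$ have the same \emph{nonzero} gradient at $x_0$. In a small ball around $x_0$, their difference $\Psi(\cdot,\tau)\ge0$ therefore solves the uniformly elliptic equation
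$$\dv\big(\cA\nabla(v_2-v_1)\big)=0,\qquad\cA=\int_0^1D^2W_{p_0}\big((1-\eta)\nabla v_1+\eta\nabla v_2\big)\,d\eta .$$
It vanishes at $x_0$, hence in the whole ball by Theorem \ref{thm-dgn}. Thus $Z$ is nonempty, closed and open in $\R^n$, and $Z\ne\R^n$. This is impossible.
\end{proof}

The following corollary collects what we need about the original solution.

\begin{cor}\label{cor-mono}
There is a universal $\ep_0>0$ such that, for every $u\in\cS_{\ep_0}$:
\begin{itemize}
\item[(a)] $\partial_nu\ge c_0/2$ in $D:=\{x:|x'|<2,\ 0<x_n-\psi(x')<4/c_0\}$;
\item[(b)] for almost every $x'\in B_2'$, the point $z=(x',\psi(x'))$ satisfies
$$|\nabla u(z+te_n)|\to g(z)\qquad\text{as }t\to0^+ .$$
\end{itemize}
\end{cor}

\begin{proof}
For small $\ep_0$ we have $\overline D\subset B_{1/\ep_0}$. If (a) fails for every $\ep_0$, there are $u_k\in\cS_{\ep_k}$ with $\ep_k\to0$, and bounded sequences $z_k\in F(u_k)$ and $r_k>0$, such that $\partial_nu_k(z_k+r_ke_n)<c_0/2$. By (L2) and (L1), a subsequence of $(u_k)_{z_k,r_k}$ converges to some $v\in\cL$ with $\partial_nv(e_n)\le c_0/2$. This contradicts Proposition \ref{prop-mono}.

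For (b), by Rademacher's theorem we may assume that $\psi$ is differentiable at $x'$. Let $t_k\to0^+$. A subsequence of $u_{z,t_k}$ converges to some $v\in\cL$, for which $h$ is linear and $g_0=g(z)$. Along it, $|\nabla u(z+t_ke_n)|\to|\nabla v(e_n)|=g(z)$, by (L1) and Proposition \ref{prop-nondeg}(b). Since the sequence $t_k$ was arbitrary, (b) follows.
\end{proof}

\section{Regularity of the free boundary}\label{sec-reg}

Fix $u\in\cS_{\ep_0}$ and let $Q=B_2'\times(0,2)$. By Corollary \ref{cor-mono}(a), for each $y\in Q$ there is a unique $w(y)$ such that
$$T(y):=(y',w(y))\in D,\qquad u(T(y))=y_n .$$
The map $T$ is a $C^1$ diffeomorphism of $Q$ onto an open subset of $D$, and
\begin{equation}\label{grad-w}
\nabla w=\frac{(-\nabla_{x'}u,1)}{\partial_nu}\circ T,\qquad
\nabla u\circ T=P(\nabla w),\qquad\text{where }P(\xi):=\frac{(-\xi',1)}{\xi_n}.
\end{equation}
In particular, $\nabla w$ takes values in the compact convex set
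$$\mathcal K=\{\xi:\ \xi_n\ge1/L,\ |\xi|\le2(L+1)/c_0\}.$$
So $w$ is Lipschitz in $\overline Q$ with a universal constant, and $w(y',0)=\psi(y')$.

In these variables the energy density is $E_q(\xi)=\xi_nW_q(P(\xi))$, for $\xi_n>0$. Writing $P=(P',P_n)$ for $P(\xi)$, a direct computation gives
\begin{gather*}
A(q,\xi):=\nabla E_q(\xi)=-\Big(|P|^{q-2}P',\ \frac{q-1}{q}|P|^q\Big),\\
\langle D^2E_q(\xi)\eta,\eta\rangle=\frac1{\xi_n}\langle D^2W_q(P)\zeta,\zeta\rangle,\qquad\zeta=(\eta',0)+\eta_nP .
\end{gather*}
Since $P_n>0$, we have $\zeta\ne0$ whenever $\eta\ne0$. By compactness there is a universal $\mu$ such that
\begin{equation}\label{ellip}
\mu^{-1}I\le D_\xi A(q,\xi)\le\mu I,\quad|\partial_qA(q,\xi)|\le\mu\qquad\text{on }[p_{\min},p_{\max}]\times\mathcal K .
\end{equation}
Let $\kappa(y')$ be the value of $\frac{p-1}{p}g^p$ at $(y',\psi(y'))$. Its $C^{0,\beta}$ norm is universally bounded. We define in $Q$ the bounded vector field
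$$X(y)=A\big(p(T(y)),\nabla w(y)\big)+\kappa(y')e_n .$$
The next lemma says that $w$ is a weak solution of a conormal problem. Note that the test functions need not vanish on $\{y_n=0\}$.

\begin{lem}\label{lem-hodo}
There is a universally bounded function $H$ such that
\begin{equation}\label{weak}
\int_{B_2^+}\langle X,\nabla\phi\rangle\,dy=\int_{B_2^+}H\phi\,dy\qquad\text{for every }\phi\in C_c^1(B_2).
\end{equation}
\end{lem}

\begin{proof}
{\it Step I. The interior equation.} We first note that $u\in W^{2,2}_{\rm loc}(D)$, by the usual difference quotient argument. Indeed, in $D$ the gradient of $u$ stays in the compact convex set $\{P_n\ge c_0/2,\ |P|\le L\}$, which does not contain $0$. Also $p$ is Lipschitz, and a difference quotient of $f$ is the divergence of a bounded field. So the difference quotients $U$ of $u$ solve uniformly elliptic equations $\dv(\cA\nabla U+G)=0$ with $U$ and $G$ uniformly bounded, and Caccioppoli's inequality applies.

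Consequently the fields
$$a=|\nabla u|^{p-2}\nabla u,\qquad V=\Big(a_1,\dots,a_{n-1},\frac{p-1}{p}|\nabla u|^p\Big)$$
belong to $W^{1,2}_{\rm loc}(D)$, and $\dv a=f$ almost everywhere. By \eqref{grad-w}, $X=\kappa e_n-V\circ T$. Differentiating $V_n=\langle a,\nabla u\rangle-W_p(\nabla u)$, we get
$$\partial_nV_n=\langle\partial_na,\nabla u\rangle-\omega\,\partial_np,\qquad\omega:=\frac{|\nabla u|^p}{p}\Big(\log|\nabla u|-\frac1p\Big).$$
The chain rule and \eqref{grad-w} now give, with the right hand sides evaluated at $T(y)$,
$$\dv_y(V\circ T)=\sum_{i<n}\Big(\partial_ia_i-\frac{\partial_iu}{\partial_nu}\,\partial_na_i\Big)+\frac{\partial_nV_n}{\partial_nu}=f-\frac{\omega\,\partial_np}{\partial_nu}=:H(y).$$
The function $H$ is universally bounded. Since $\kappa$ does not depend on $y_n$, we conclude that $\dv X=-H$ in $Q$ in the sense of distributions.

{\it Step II. The boundary condition.} By Corollary \ref{cor-mono}(b), for almost every $y'\in B_2'$,
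$$X_n(y)=\kappa(y')-\Big(\frac{p-1}{p}|\nabla u|^p\Big)(T(y))\to0\qquad\text{as }y_n\to0^+ .$$
Let $\chi_\eta=\min\{y_n/\eta,1\}$. Testing $\dv X=-H$ with $\chi_\eta\phi$, we obtain
$$\int_{B_2^+}\chi_\eta\langle X,\nabla\phi\rangle\,dy+\int_0^1\!\!\int_{B_2'}(X_n\phi)(y',\eta t)\,dy'\,dt=\int_{B_2^+}\chi_\eta H\phi\,dy .$$
As $\eta\to0$ the middle term tends to zero by dominated convergence, and \eqref{weak} follows.
\end{proof}

\begin{prop}\label{prop-c1a}
There are universal constants $\alpha\in(0,1)$ and $C$ such that $\|\psi\|_{C^{1,\alpha}(B'_{1/2})}\le C$ for every $u\in\cS_{\ep_0}$.
\end{prop}

\begin{proof}
Let $e$ be a unit vector orthogonal to $e_n$, and let $0<s\le s_0$, where $s_0^{1-\beta}=\frac12$. Consider
$$U(y)=w(y+se)-w(y),\qquad y\in B_1^+ .$$
This function is Lipschitz and $|U|\le Cs$.

{\it Step I. A linear equation for $U$.} Since $p\circ T$ is Lipschitz and $\kappa\in C^{0,\beta}$, \eqref{ellip} gives
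$$X(y+se)-X(y)=\cA(y)\nabla U(y)+G_1(y),\qquad|G_1|\le Cs^\beta,$$
where
$$\cA(y)=\int_0^1D_\xi A\big(p(T(y)),\nabla w(y)+t\nabla U(y)\big)\,dt .$$
By the convexity of $\mathcal K$, $\mu^{-1}I\le\cA\le\mu I$. Moreover,
$$H(y+se)-H(y)=\dv G_2(y),\qquad G_2(y):=e\int_0^sH(y+te)\,dt,\qquad|G_2|\le Cs .$$
We use \eqref{weak} with the test function $\phi(\cdot-se)-\phi$. As $G_2$ is parallel to $\{y_n=0\}$, no boundary term appears, and $G=G_1+G_2$ satisfies
$$\int_{B_1^+}\langle\cA\nabla U+G,\nabla\phi\rangle\,dy=0\quad\text{for every }\phi\in C_c^1(B_1),\qquad|G|\le Cs^\beta .$$
Let $J(y',y_n)=(y',-y_n)$. For $y_n<0$ set $U(y)=U(Jy)$, $\cA(y)=J\cA(Jy)J$ and $G(y)=JG(Jy)$. Using the last identity for $\phi$ and for $\phi\circ J$, we see that $\dv(\cA\nabla U+G)=0$ in $B_1$.

{\it Step II. The H\"older estimate.} Let $|x'|\le\frac12$. We apply Theorem \ref{thm-dgn} in the ball with center $(x',0)$ and radius $R=s^{1-\beta}$, which satisfies $s\le R\le\frac12$. This gives
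$$\osc_{B_s((x',0))}U\le Cs^{\sigma\beta}\big(s+s^{1-\beta}s^\beta\big)\le Cs^{1+\alpha},\qquad\alpha:=\sigma\beta .$$
In terms of $\psi_s(x'):=(\psi(x'+se)-\psi(x'))/s=U(x',0)/s$, we have shown that
\begin{equation}\label{quot}
|\psi_s(x')-\psi_s(\bar x')|\le Cs^\alpha\qquad\text{if }|x'|\le\tfrac12,\quad|\bar x'-x'|\le s\le s_0 .
\end{equation}
Since $2\psi_s(x')=\psi_{s/2}(x')+\psi_{s/2}(x'+\frac s2e)$, \eqref{quot} implies $|\psi_s-\psi_{s/2}|\le Cs^\alpha$ in $B'_{1/2}$. Summing over the scales $2^{-j}s$, we find that $\partial_e\psi$ has a continuous representative in $B'_{1/2}$, and that $|\partial_e\psi-\psi_s|\le Cs^\alpha$ there. Finally, \eqref{quot} with $s=|x'-\bar x'|$ yields
$$|\partial_e\psi(x')-\partial_e\psi(\bar x')|\le C|x'-\bar x'|^\alpha$$
for $x',\bar x'\in B'_{1/2}$ with $|x'-\bar x'|\le s_0$. Together with $|\nabla\psi|\le M$, this proves the proposition.
\end{proof}

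\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Replacing $u$ by $u_{0,\rho}$, we may assume that $\rho=1$, and we take $\gamma_1=\|g\|_{L^\infty(B_1)}$. By \eqref{zoom}, $u_{0,r}\in\cS_{\ep_0}$ for a radius $r$ that depends only on the quantities listed in the statement. Proposition \ref{prop-c1a} then gives the theorem, except that the exponent may depend on $M$.

To remove this dependence, rotate the coordinates so that the tangent plane to $F(u)$ at $0$ is $\{x_n=0\}$. By the estimate just obtained, $F(u)$ is a Lipschitz graph with constant $1$ in a ball $B_{\rho_1}$, where $\rho_1$ again depends only on the listed quantities. Applying the first part of the proof in $B_{\rho_1}$ with $M=1$, we obtain an exponent that depends only on $n$, $p_{\min}$, $p_{\max}$, $\beta$, $\gamma_0$ and $\gamma_1$.
\end{proof}

\appendix

\section{A Liouville type result}\label{app}

The following fact is standard, and appears with the same proof in \cite[Appendix B]{FL2}.

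\begin{lem}\label{lem-liouville}
Let $1<p_0<\infty$. If $v$ is Lipschitz in $\{x_n\ge0\}$, $p_0$-harmonic in $\{x_n>0\}$ and zero on $\{x_n=0\}$, then $v=ax_n$ for some $a\in\R$.
\end{lem}

\begin{proof}
Extend $v$ to an odd function of $x_n$. For $\phi\in C_c^1(\R^n)$, the function $\tilde\phi(x)=\phi(x)-\phi(x',-x_n)$ vanishes on $\{x_n=0\}$, so
$$\int_{\R^n}|\nabla v|^{p_0-2}\langle\nabla v,\nabla\phi\rangle\,dx=\int_{\{x_n>0\}}|\nabla v|^{p_0-2}\langle\nabla v,\nabla\tilde\phi\rangle\,dx=0 .$$
Thus $v$ is $p_0$-harmonic in $\R^n$. The functions $v_{0,R}$ are uniformly bounded in $B_1$, and Theorem \ref{thm-fan} gives $[\nabla v]_{C^{0,\theta}(B_{R/2})}\le CR^{-\theta}$. Letting $R\to\infty$, we see that $\nabla v$ is constant.
\end{proof}

\end{document}
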